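\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\C{\mathbb C}\def\R{\mathbb R}\def\Z{\mathbb Z}\def\Q{\mathbb Q}
\def\N{\mathbb N}\def\P{\mathbb P}\def\E{\mathbb E}\def\V{\mathbb V}
\def\cZ{\mathcal Z}\def\cI{\mathcal I}\def\cO{\mathcal O}\def\cN{\mathcal N}
\def\cL{\mathcal L}\def\cC{\mathcal C}\def\cP{\mathcal P}\def\cY{\mathcal Y}
\def\cF{\mathcal F}\def\cW{\mathcal W}
\def\fB{\mathfrak B}\def\fM{\mathfrak M}\def\fE{\mathfrak E}
\def\fc{\mathfrak c}\def\fz{\mathfrak z}\def\fm{\mathfrak m}
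\def\sM{\mathsf M}\def\be{\mathbf e}
\def\la{\lambda}\def\ve{\varepsilon}\def\ze{\zeta}\def\si{\sigma}\def\al{\alpha}
\def\Si{\Sigma}\def\Ga{\Gamma}\def\De{\Delta}
\def\lra{\longrightarrow}\def\dbar{\bar\partial}\def\ov{\overline}
\def\Mb{\overline{\mathcal M}}\def\Ml{\overline{\mathcal M}{}^{\log}}
\def\Tl{T^{\log}_{\pi}}\def\vfc{\mathrm{VFC}}
\DeclareMathOperator{\ord}{ord}\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title{Limits of stable maps in a normal crossings degeneration:\\
sufficiency, gluing, and the degeneration formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Farajzadeh-Tehrani showed that a limit of stable maps in a semistable K\"ahler degeneration satisfies a combinatorial condition (C1) and an analytic condition (C2). We prove two converses. These conditions characterize the limits of asymptotically holomorphic maps. For a projective degeneration, they also characterize the limits of smooth holomorphic curves in an ambient degeneration of projective space, provided no subcurve of positive genus is contracted; this proviso cannot be removed. We show that his log moduli space is a complex analytic Deligne--Mumford stack, prove a gluing theorem for it, and establish the degeneration formula that he proposed. The central fiber may be non-reduced, and projectivity is used only in the second converse.
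\end{abstract}
\tableofcontents

\section{Introduction}\label{intro_s}

Throughout, a \textbf{degeneration} is a proper holomorphic map $\pi\colon\cZ\to\De$ from a K\"ahler manifold of dimension $n+1$ to an open disk centered at $0$, which is a submersion over $\De^*=\De-\{0\}$ and whose central fiber
$$
\cZ_0=\sum_{i\in\cI}\mu_iX_i
$$
is supported on a simple normal crossings divisor. It is \textbf{semistable} if all $\mu_i=1$. The relative log tangent bundle $\Tl\subset T\cZ(-\log\bigcup X_i)$ is the kernel of $d\pi/\pi$. It restricts to $T\cZ_\la$ on each smooth fiber.

For $A\in H_2(\cZ,\Z)$, let $\Mb_{g,k}(\cZ,A)$ be the moduli space of $k$-marked genus $g$ stable maps of class $A$. Each such map lies in a fiber of $\pi$. For $\la\ne0$, the expected dimension of $\Mb_{g,k}(\cZ_\la,A)$ is
$$
d=c_1(\Tl)\cdot A+(n-3)(1-g)+k .
$$
We are concerned with two questions.
\begin{enumerate}[label=(\arabic*),leftmargin=*]
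\item \textit{Which stable maps to $\cZ_0$ are limits of maps to the smooth fibers?}
\item \textit{How is the virtual fundamental class (VFC) of $\Mb_{g,k}(\cZ_\la,A)$ recovered from them?}
\end{enumerate}

When $\cZ_0$ has two components, the second question is answered by the degeneration formulas of Li--Ruan, Ionel--Parker and J.~Li \cite{LR,IP,Li}. For algebraic families, Abramovich--Chen--Gross--Siebert \cite{ACGS} decompose the VFC using the stable log maps of \cite{GS,Ch,AC}, and Ranganathan \cite{Ra} proves a gluing formula using expansions. B.~Parker \cite{Pk} proves a gluing formula for curves in exploded manifolds.

Farajzadeh-Tehrani \cite{FT1}, building on \cite{FT2}, took a more explicit approach. His \textbf{log maps} are stable maps together with meromorphic sections of the pull-backs of the bundles $\cO(X_i)$, subject to a combinatorial condition (C1) and an analytic condition (C2); see Definition~\ref{log_dfn}. Let $\Ml_{g,k}(\cZ,A)$ be the set of their equivalence classes. His main theorem \cite[Thm.~1.4]{FT1} asserts, for semistable degenerations, that this space is Hausdorff and proper over $\De$, and that the forgetful map
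$$
\iota\colon\Ml_{g,k}(\cZ,A)\lra\Mb_{g,k}(\cZ,A)
$$
is a local embedding, and an embedding if $g=0$. In particular, (C1) and (C2) are necessary for a stable map to be a limit. Their virtual sufficiency, the gluing theorem, and a degeneration formula \cite[Claim~5.1]{FT1} are left open there. We prove all three.

\medskip
We first make virtual sufficiency precise for an individual map. Let $u\colon\Si\to\cZ_0$ be a stable map and $\cC\to S_0$ a versal deformation of its marked domain; the total space $\cC$ is smooth. If $\Si_a$ are fibers of $\cC$ converging to $\Si$, we say that maps $u_a\colon\Si_a\to\cZ$ \textbf{converge uniformly} to $u$ if $u_a(p_a)\to u(p)$ whenever $p_a\to p$. For holomorphic maps this is Gromov convergence.

\begin{definition}\label{virtual_dfn}
The map $u$ is a \textbf{virtual limit} if it is the uniform limit of $C^\infty$ maps $u_a\colon\Si_a\to\cZ_{\la_a}$, with $\Si_a$ smooth and $\la_a\neq0$, such that $\sup|\dbar u_a|\to0$. The norm is taken with respect to fixed Hermitian metrics on $\cC$ and $\Tl$.
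\end{definition}

\begin{theorem}\label{limits_th}
Let $\pi\colon\cZ\to\De$ be a degeneration.
\begin{enumerate}[label=\textnormal{(\arabic*)},leftmargin=*]
\item A stable map to $\cZ_0$ lifts to a log map if and only if it is a virtual limit.
\item Suppose $\pi$ is projective and fix $g$. After shrinking $\De$, the family $\cZ$ embeds over $\De$ in a projective semistable degeneration $\cP\to\De$ with smooth fibers $\P^r$ and the following property. Let $u$ be a genus $g$ stable map to $\cZ_0$ that contracts no connected subcurve of positive arithmetic genus. Then $u$ lifts to a log map if and only if it is a Gromov limit of holomorphic maps from smooth curves to smooth fibers of $\cP$.
\end{enumerate}
\end{theorem}

The family $\cP$ is the blowup of $\De\times\P^r$ along a flag of linear subspaces of the central fiber. It does not depend on $k$ or $A$. The hypothesis on contracted subcurves is vacuous in genus $0$, and Example~\ref{ghost_ex} shows that it is needed in genus $1$. Part (2) nevertheless gives a criterion for every stable map $u$: apply it to $(u,\psi)\colon\Si\to\cZ_0\times\P^1$, where $\psi$ is any finite map. The maps $u$ and $(u,\psi)$ have the same log lifts.

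The proof rests on the following strengthening of \cite[Thm.~1.4]{FT1}. In Section~\ref{log_s}, we attach to the decorated dual graph $\Ga$ of a log map a space of gluing parameters $\cN_\Ga$, which is a union of affine toric varieties, and a monomial $\la\colon\cN_\Ga\to\C$.

\begin{theorem}\label{moduli_th}
For every degeneration, $\Ml_{g,k}(\cZ,A)$ with its log-Gromov topology is the space of points of a complex analytic Deligne--Mumford stack that is proper over $\De$.
\begin{enumerate}[label=\textnormal{(\arabic*)},leftmargin=*]
\item The morphism $\iota$ is representable, finite and unramified. It is an isomorphism over $\De^*$, and a closed embedding if $g=0$.
\item Let $f$ be a log map to $\cZ_0$ with underlying map $u\colon\Si\to\cZ_0$ and graph $\Ga$. There is a holomorphic germ
$$
\kappa\colon(\cN_\Ga\times\C^N,0)\lra\big(H^1(\Si,u^*\Tl),0\big),\qquad
\dim\cN_\Ga+N-h^1(\Si,u^*\Tl)=d+1,
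$$
whose zero locus is an \'etale chart at $f$. In this chart, the projection to $\De$ is $\la$, and a point over $\nu\in\cN_\Ga$ has the contracted graph $\Ga_\nu$ of Section~\ref{log_s}.
\end{enumerate}
\end{theorem}

Part (1) also corrects the local embedding assertion of \cite{FT1}. That assertion holds on orbifold charts, but it fails for the spaces of equivalence classes already when $g=1$; see Example~\ref{coarse_ex}. Part (2) gives a criterion for smoothing inside $\cZ$ itself.

\begin{corollary}\label{actual_cr}
If the stratum of log maps with graph $\Ga$ has its expected dimension $d+1-\dim\cN_\Ga$ at $f$, then $f$ is a limit of holomorphic maps from smooth curves to smooth fibers of $\cZ$. This holds in particular if $H^1(\Si,u^*\Tl)=0$.
\end{corollary}

The graph $\Ga$ is \textbf{main} if $\dim\cN_\Ga=1$. In this case, $m(\Ga)$ denotes the degree of $\la\colon\cN_\Ga\to\C$. In the next theorem the vertices of $\Ga$ also carry homology classes adding up to $A$, and $\Ml_\Ga$ is the space of log maps with a contraction of their graph onto $\Ga$.

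\begin{theorem}\label{formula_th}
The spaces $\Ml_{g,k}(\cZ_0,A)$ and $\Ml_\Ga$, for $\Ga$ main, carry virtual fundamental classes in rational homology of degree $2d$. For every $\la\in\De^*$,
\begin{equation}\label{formula_e}
[\Mb_{g,k}(\cZ_\la,A)]^{\vfc}=[\Ml_{g,k}(\cZ_0,A)]^{\vfc}
=\sum_{\textnormal{main }\Ga}\frac{m(\Ga)}{|\Aut\Ga|}\,[\Ml_\Ga]^{\vfc}
\end{equation}
in the homology of the part of $\Ml_{g,k}(\cZ,A)$ over the segment $[0,\la]$. The middle class comes from the homology of the set of log maps that are limits of stable maps to smooth fibers of $\cZ$.
\end{theorem}

For semistable degenerations, \eqref{formula_e} is \cite[Claim~5.1]{FT1}. Its left side is the complex analytic form of the Behrend--Fantechi class \cite{BF}. For projective $\cZ_\la$, this is the usual algebraic class, which agrees with the symplectic one \cite{LT,Si}. We do not make this comparison for non-projective fibers, and we do not treat almost complex structures.

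\medskip
Several ingredients come from algebraic log geometry. The stack in Theorem~\ref{moduli_th} is the analytic version of the stack of basic log maps over fine, rather than saturated, log schemes; see \cite{W1} and \cite[Sec.~4.5]{CK}. For algebraic families, finiteness of the forgetful map is due to Chen, Abramovich--Chen and Wise \cite{Ch,AC,W2}, and \cite{W2} shows that a stable map has at most one fine basic lift of each type. The auxiliary stack $\fB$ below follows Abramovich--Wise \cite{AW}. The method of deducing a degeneration formula from an identity of toric divisors is that of \cite{ACGS}. Theorem~\ref{limits_th}(2) is modeled on Gathmann's spaces of rational curves relative to a very ample hypersurface \cite{Ga} and on the notion of eventual smoothability for smooth targets, due to Rezaee--Swaminathan \cite{RS}.

\section{Log maps and their families}\label{log_s}

Let $\fM$ be the analytic stack of connected $k$-marked nodal curves of genus $g$. For a versal family $\cC\to S_0$, the holomorphic maps from the fibers to $\cZ$ form an open subspace of a relative Douady space \cite{Do,Po}, whose topology is that of uniform convergence. The stable loci are smooth charts for the Deligne--Mumford stack $\Mb=\Mb_{g,k}(\cZ,A)$, which is proper over $\De$ by Gromov compactness. This is our only use of the K\"ahler form.

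Let $L_i=\cO_\cZ(X_i)$, with canonical section $\xi_i$. We trivialize $\bigotimes L_i^{\mu_i}$ so that $\prod\xi_i^{\mu_i}=\pi$.

For a stable map $u\colon\Si\to\cZ$, let $\V$ and $\E$ be the sets of vertices and edges of the dual graph. Let $u_v\colon\Si_v\to\cZ$ be the restrictions of $u$ to the normalized components, and set
$$
I_v=\{i\in\cI: u_v(\Si_v)\subset X_i\}.
$$
When an edge $e$ is oriented, it goes from $v$ to $v'$ and $\bar e$ is the opposite orientation. The points $q_e\in\Si_v$ and $q_{\bar e}\in\Si_{v'}$ are the preimages of the node.

\begin{definition}\label{log_dfn}
A \textbf{log map} is a stable map $u$ with meromorphic sections $\ze_{v,i}$ of $u_v^*L_i$, for $v\in\V$ and $i\in\cI$, that have no zeros or poles away from the nodes. We require that $\ze_{v,i}=u_v^*\xi_i$ for $i\notin I_v$, that the \textbf{contact vectors} $s_e=(\ord_{q_e}\ze_{v,i})_{i\in\cI}$ satisfy $s_{\bar e}=-s_e$, and that the following hold.
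\begin{enumerate}[label=(C\arabic*),leftmargin=*]
\item There are $s_v\in\R_{>0}^{I_v}\times\{0\}^{\cI-I_v}$ and $l_e>0$ with $s_{v'}-s_v=l_es_e$ for all $e$.
\item After multiplying the $\ze_{v,i}$, $i\in I_v$, by non-zero constants, there are local coordinates $z_e$ at the points $q_e$ for which the leading coefficients
$$
\eta_{e,i}=(z_e^{-s_{e,i}}\ze_{v,i})(q_e)\in L_i|_{u(q_e)}
$$
satisfy $\eta_{e,i}=\eta_{\bar e,i}$ for all $e$ and $i$.
\end{enumerate}
The sections $\ze_{v,i}$ with $i\in I_v$ are considered up to non-zero constants.
\end{definition}

A log map is thus determined by $u$ and its contact vectors. An isomorphism of log maps is an isomorphism of stable maps that preserves these vectors. A stable map to a smooth fiber is a log map in exactly one way. \textbf{Log-Gromov convergence} means Gromov convergence together with locally uniform convergence of the sections away from the nodes, after rescaling near each component of the limit.

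\begin{lemma}\label{basic_lm}
For a log map normalized as in \textnormal{(C2)}, we have $\sum_i\mu_is_{e,i}=0$ for all $e$, and $\prod_i\ze_{v,i}^{\mu_i}$ is a constant independent of $v$. Moreover, $|s_{e,i}|\le\sum_v|\deg u_v^*L_i|$.
\end{lemma}

\begin{proof}
The product is a meromorphic function on $\Si_v$ of order $r_e=\sum\mu_is_{e,i}$ at $q_e$. Hence the numbers $r_e$ at each vertex add up to zero. At a vertex where $\sum\mu_is_{v,i}$ is maximal they are non-positive by (C1), so they vanish and the adjacent vertices are also maximal. Thus all $r_e$ vanish. The products are therefore constants, and they agree by (C2).

Suppose $s_{e,i}>0$. Add the degrees of $u_w^*L_i$ over the set of vertices $w$ with $s_{w,i}\le s_{v,i}$. The sum equals $\sum s_{e',i}$, taken over the edges $e'$ leaving this set. By (C1) all these terms are positive, and $s_{e,i}$ is one of them.
\end{proof}

By the first assertion and \cite[Rmk.~2.6]{FT1}, Definition~\ref{log_dfn} agrees with \cite[Dfn.~2.7]{FT1} in the semistable case. By the second, a stable map has finitely many log lifts.

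\medskip
A \textbf{decorated graph} $\Ga$ is a dual graph, with its genera and legs, together with sets $I_v\subset\cI$ and vectors $s_e=-s_{\bar e}\in\Z^{I_v\cup I_{v'}}$. Use coordinates $(\ve_e,t_{v,i})$ on $\C^\E\times\prod_v\C^{I_v}$, and put $t_{v,i}=1$ for $i\notin I_v$. After orienting the edges, define
\begin{equation}\label{rho_e}
\varrho\colon(\C^*)^\E\times\prod_v(\C^*)^{I_v}\lra(\C^*)^{\E\times\cI},\qquad
(\ve,t)\longmapsto\big(\ve_e^{s_{e,i}}\,t_{v,i}/t_{v',i}\big)_{e,i}.
\end{equation}
Let $T_\Ga=\ker\varrho$ and let $\cN_\Ga$ be its reduced closure in $\C^\E\times\prod_v\C^{I_v}$. Then $\cN_\Ga=\Spec\C[Q_\Ga]$, where $Q_\Ga$ is the monoid of characters of $T_\Ga$ generated by the coordinates. The group $T_\Ga$ may be disconnected.

The $T_\Ga$-orbits $O_F$ in $\cN_\Ga$ correspond to the faces $F$ of $Q_\Ga$; the face $F$ consists of the monomials that do not vanish on $O_F$. For $\nu=(\ve,t)\in O_F$, let $\Ga_\nu=\Ga_F$ be the graph obtained by contracting the edges with $\ve_e\neq0$ and replacing $I_v$ by $\{i:t_{v,i}=0\}$. The remaining edges keep their contact vectors. A \textbf{contraction} of $\Ga$ onto $\Ga'$ is a face $F$ with an isomorphism $\Ga_F\cong\Ga'$.

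\begin{lemma}\label{toric_lm}
Condition \textnormal{(C1)} holds if and only if $0\in\cN_\Ga$. For each face $F$, we have $Q_\Ga/F=Q_{\Ga_F}$, and a neighborhood of $O_F$ in $\cN_\Ga$ is an equivariant fiber bundle over $O_F$ with fiber $\cN_{\Ga_F}$.
\end{lemma}

\begin{proof}
If (C1) holds, it has an integral solution. This solution gives the weights of a one-parameter subgroup of $T_\Ga$ converging to $0$. Conversely, applying $-\log|\cdot|$ to a point of $T_\Ga$ near $0$ gives a solution of (C1).

A face is generated by the coordinates it contains. Setting these equal to $1$ in the relations $\varrho=1$ gives the relations for $\Ga_F$. This proves $Q_\Ga/F=Q_{\Ga_F}$. The equivariant projection
$$
\Spec\C[Q_\Ga+F^{\rm gp}]\lra\Spec\C[F^{\rm gp}]=O_F
$$
has a homogeneous base, and its fiber over the identity is $\Spec\C[Q_\Ga/F]$.
\end{proof}

We call $\Ga$ \textbf{admissible} if it satisfies (C1), all $I_v$ are non-empty, and $\sum_i\mu_is_{e,i}=0$ for all $e$. Then
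$$
\la=\prod_it_{v,i}^{\mu_i}\in Q_\Ga
$$
is independent of $v$, and $\la\colon T_\Ga\to\C^*$ is a surjective submersion by (C1). Let $T_\Ga^\bullet$ be its kernel. Thus $\Ga$ is main exactly when $T_\Ga^\bullet$ is finite, and then $m(\Ga)=|T^\bullet_\Ga|$. In the semistable case, the character group of $T_\Ga^\bullet$ is the group $\mathbb D_\bullet^\vee/\mathrm{Im}(\varrho_\bullet^\vee)$ of \cite[Sec.~5]{FT1}, so $m(\Ga)$ is the coefficient defined there.

\medskip
To define families we use fine log structures \cite{Og}, which need not be saturated. A family of nodal curves $p\colon C\to S$ carries canonical log structures, pulled back from the divisors of singular fibers of versal families \cite{Ka}. A \textbf{log curve} over a fine log structure $\sM_S$ is such a family with a morphism $\sM_S^{\rm can}\to\sM_S$, and $\sM_C$ is the resulting pushout. The marked points carry no extra log structure.

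Consider a log curve together with sections
\begin{equation}\label{B_e}
\la\in H^0(S,\sM_S),\qquad \bar\si_i\in H^0(C,\ov\sM_C),\qquad\text{such that}\quad\sum_i\mu_i\bar\si_i=\bar\la .
\end{equation}
Fix $x\in S$. At a node of $C_x$, the stalk of $\ov\sM_C$ is generated over $\ov\sM_{S,x}$ by $\bar z,\bar w$, with one relation $\bar z+\bar w=\bar\ve_e\ne0$. If $\bar t_{v,i}\in\ov\sM_{S,x}$ is the value of $\bar\si_i$ on the smooth part of the component $v$, then
\begin{equation}\label{trop_e}
\bar t_{v',i}=\bar t_{v,i}+s_{e,i}\,\bar\ve_e
\end{equation}
for unique integers $s_{e,i}$. The values $\bar t_{v,i}$ determine $\bar\si_i$ on $C_x$. With $I_v=\{i:\bar t_{v,i}\neq0\}$, we obtain a decorated graph $\Ga_x$ and a homomorphism $Q_{\Ga_x}\to\ov\sM_{S,x}$. A sharp fine monoid has a homomorphism to $\N$ that is positive on all non-zero elements. Hence $\Ga_x$ satisfies (C1), and it is admissible if $\la(x)=0$.

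The data \eqref{B_e} are \textbf{basic} if $Q_{\Ga_x}\to\ov\sM_{S,x}$ is an isomorphism for all $x$. Let $\fB$ be the stack of basic data. Its open part $\{\la\ne0\}$ is $\fM\times\C^*$.

The local lifts of $\bar\si_i$ to $\sM_C$ form an $\cO_C^*$-torsor with a map to $\cO_C$. Dually, they give a line bundle $\cL_i$ with a section $\si_i$. The lift $\la$ of $\sum\mu_i\bar\si_i$ trivializes $\bigotimes\cL_i^{\mu_i}$, and $\prod\si_i^{\mu_i}=\la$ in this trivialization.

\begin{definition}\label{stack_dfn}
An object of the stack $\Ml$ is an object of $\fB$, a family of stable maps $u\colon C\to\cZ$ of class $A$, and isomorphisms
\begin{equation}\label{phi_e}
\phi_i\colon\cL_i\lra u^*L_i\qquad\text{with}\qquad\phi_i(\si_i)=u^*\xi_i,\qquad\bigotimes_i\phi_i^{\mu_i}=1 .
\end{equation}
\end{definition}

These conditions imply $\pi\circ u=\la$. Where $\la\neq0$, all the data are determined by $u$, so $\iota\colon\Ml\to\Mb$ is an isomorphism over $\De^*$.

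\medskip
We now describe both stacks explicitly. Let $C\to S$ be a family of nodal curves and let $\Ga$ be an admissible decoration of the dual graph of a fiber $C_x$. After shrinking $S$, we cover $C$ by disjoint necks
$$
U_e=\{zw=\tau_e,\ |z|<1,\ |w|<1\},\qquad \tau_e\in\cO(S),
$$
and disjoint open sets $U_v$ that are smooth over $S$ with connected fibers. The sets $U_v$ meet the necks in the annuli $|z|>1/2$ and $|w|>1/2$. For an oriented edge, $z$ is the coordinate on the side of $v$. Define the complex space
$$
B_\Ga(S)=\big\{(y,c,\nu)\in S\times(\C^*)^\E\times\cN_\Ga:\ \tau_e(y)=c_e\ve_e\ \ \forall e\big\}.
$$
An element $\al=(\al_e,\al_{v,i})\in T^\bullet_\Ga$ acts on it by $\nu\mapsto\al\nu$ and $c_e\mapsto c_e/\al_e$.

\begin{lemma}\label{chart_lm}
The quotient $[B_\Ga(S)/T_\Ga^\bullet]$ is an open substack of $\fB\times_\fM S$. It contains every object over $x$ with graph $\Ga$. The point $(y,c,\nu)$ has graph $\Ga_\nu$.
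\end{lemma}

\begin{proof}
Give $B_\Ga(S)$ the log structure with chart $Q_\Ga$, and map the canonical log structure to it by $\tau_e\mapsto c_e\ve_e$. Let $\bar\si_i$ be the class of $t_{v,i}$ on $U_v$, and of $t_{v,i}z^{s_{e,i}}$ on $U_e$, where $e$ is oriented so that $s_{e,i}\ge0$. These classes agree on overlaps. With $\la\in Q_\Ga$, they give data \eqref{B_e} with graph $\Ga_\nu$ at $(y,c,\nu)$. These data are basic by Lemma~\ref{toric_lm}.

Conversely, take an object of $\fB$ over a space $S'\to S$. On $U_v$, the section $\bar\si_i$ is pulled back from a section $\bar t_{v,i}$ of $\ov\sM_{S'}$. Let $\bar\ve_e$ be the class of $\tau_e$. Impose the conditions that $\bar t_{v,i}=0$ for $i\notin I_v$, and that \eqref{trop_e} holds with the contact vectors of $\Ga$. These are equalities between sections of a sheaf, so they define an open subset of $S'$.

On this subset we get a homomorphism $\bar\beta\colon Q_\Ga\to\ov\sM_{S'}$. At each point the graph is $\Ga_F$, where $F=\bar\beta^{-1}(0)$. By basicness and Lemma~\ref{toric_lm}, $\bar\beta$ identifies the stalk with $Q_\Ga/F$. Hence every lift $\beta\colon Q_\Ga\to\sM_{S'}$ is a chart. Lifts exist locally because the stalks of $\cO^*$ are divisible. They form a $T_\Ga$-torsor, and those with $\beta(\la)=\la$ form a $T_\Ga^\bullet$-torsor.

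Such a lift determines a map $\nu$ to $\cN_\Ga$ and unique units $c_e$ with $\tau_e=c_e\beta(\ve_e)$ in $\sM_{S'}$. It identifies the given object with the pull-back of the one on $B_\Ga(S)$. The two constructions are inverse to each other.
\end{proof}

For a versal family over $S_0$, the functions $\tau_e$ are part of a coordinate system. Hence $B_\Ga(S_0)$ is locally the product of $\cN_\Ga$ and a manifold. These spaces are smooth charts of $\fB$, and $\{\la\neq0\}$ is dense in them. So $\fB$ is a reduced analytic Artin stack of pure dimension $3g-2+k$.

On the curve over $B_\Ga(S)$, the lifts of $\bar\si_i$ used in the proof give frames $\be_{v,i}$ and $\be_{e,i}$ of $\cL_i$ on $U_v$ and $U_e$. If $s=s_{e,i}\geq0$, then
\begin{equation}\label{frames_e}
\be_{v,i}=z^s\,\be_{e,i},\qquad \be_{v',i}=(c_e/w)^s\,\be_{e,i}
\end{equation}
on the two ends of the neck. On $U_v$ we have $\si_i=t_{v,i}\be_{v,i}$ and $\bigotimes_i\be_{v,i}^{\mu_i}=1$. Since $\be_{v,i}$ comes from the log structure of the base, its restriction to a fiber is independent of the chart, up to a constant.

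Suppose now that $C\to S$ carries a family of stable maps, and that the sets $I_v$ of $\Ga$ are those of the map $u$ over $x$. Let $R_\Ga$ be the space of tuples $(y,c,\nu,\phi)$ satisfying \eqref{phi_e}. It is a complex space. Indeed, the fiberwise sections of a line bundle on a family of nodal curves form a linear space over the base, which embeds locally in a vector bundle by evaluation at sufficiently many smooth points. By Lemma~\ref{chart_lm}, $[R_\Ga/T^\bullet_\Ga]$ is open in
$$
S^{\log}=\Ml\times_{\Mb}S .
$$

\begin{lemma}\label{fiber_lm}
Near $x$, the quotient $R_\Ga/T_\Ga^\bullet$ is a complex space. Its fiber over $x$ is one reduced point if $u$ has a log lift with graph $\Ga$, and is empty otherwise.
\end{lemma}

\begin{proof}
Fix a section $p_0$ of some $U_{v_0}$ and trivialize the bundles $L_i$ along its image. The functions $c_e$ and $\phi_i(\be_{v_0,i})(p_0)$ define an equivariant map $R_\Ga\to(\C^*)^\E\times(\C^*)^\cI$. An element of $T^\bullet_\Ga$ is determined by its coordinates $\al_e$ and $\al_{v_0,i}$. So $T_\Ga^\bullet$ acts on the target as a closed subgroup of translations. Preimages of local transversals are slices, which proves the first claim.

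Let $(c,\nu,\phi)$ be a point of the fiber of $R_\Ga$ over $x$, with values in an arbitrary complex space. The equations $\tau_e=0$, and $u_v^*\xi_i=0$ for $i\in I_v$, force $\nu=0$. Put $\ze_{v,i}=\phi_i(\be_{v,i})$. By \eqref{frames_e}, giving $\phi$ is the same as giving meromorphic sections $\ze_{v,i}$ with divisors $\sum_es_{e,i}q_e$, equal to $u_v^*\xi_i$ for $i\notin I_v$, such that
\begin{equation}\label{match_e}
\eta_{\bar e,i}=c_e^{s_{e,i}}\eta_{e,i}\qquad\text{and}\qquad\prod_i\ze_{v,i}^{\mu_i}=1 .
\end{equation}
Here the leading coefficients are taken in the neck coordinates.

Replacing $z$ by $z/c_e$ shows that the first equations have a solution exactly when (C2) holds. Any two solutions differ by $c_e\mapsto c_e/\al_e$ and $\ze_{v,i}\mapsto\ze_{v,i}/\al_{v,i}$ for unique units $\al$. Such a change preserves the first equations exactly when $\varrho(\al)=1$. It divides the product in \eqref{match_e}, which is constant on the curve, by $\la(\al)$. Since $\la\colon T_\Ga\to\C^*$ is onto, the fiber of $R_\Ga$ is a $T^\bullet_\Ga$-torsor if a log lift with graph $\Ga$ exists, and is empty otherwise.
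\end{proof}

Consequently, the points of $\Ml$ are the log maps of Definition~\ref{log_dfn}, with the same automorphisms, and $\iota$ is representable and unramified.

\begin{remark}
This also relates (C2) to algebraic liftability, as asked in \cite[Sec.~1]{FT1}. For an algebraic family, the basic monoid $P$ of \cite{GS} is the saturation of the image of $Q_\Ga$ in $Q_\Ga^{\rm gp}/\text{torsion}$. A basic stable log map of type $\Ga$ over $u$ satisfies (C1). Together with a chart by $P$, it is the same as a solution of the first equations in \eqref{match_e}; the value of the product specifies the morphism to the standard log point. The charts form a torsor under $\Hom(P^{\rm gp},\C^*)$, the identity component of $T_\Ga$. So $u$ has an algebraic lift of type $\Ga$ if and only if it has a log lift with graph $\Ga$. In that case it has $|\pi_0(T_\Ga)|$ such algebraic lifts, up to isomorphisms inducing the identity on $\Si$.
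\end{remark}

\section{Proof of compactness}\label{compact_s}

The next proposition extends the compactness argument of \cite[Sec.~3]{FT1} to maps that are only asymptotically holomorphic. Its first step uses the classical length--area method. Its third step follows \cite[Lmm.~3.7]{FT1}.

\begin{proposition}\label{compact_pr}
Suppose $u_a\colon\Si_a\to\cZ$ converge uniformly to a stable map $u\colon\Si\to\cZ_0$, and that one of the following holds.
\begin{enumerate}[label=\textnormal{(\Alph*)},leftmargin=*]
\item The maps $u_a$ and $u$ correspond to points $x_a\to x$ of a chart $S$ of $\Mb$, and $u_a$ underlies a log map $f_a$.
\item The maps $u_a$ are as in Definition~\ref{virtual_dfn}.
\end{enumerate}
Then $u$ has a log lift $f$. In case \textnormal{(A)}, it can be chosen so that a subsequence of $f_a$ converges to $f$, both in the log-Gromov sense and in $S^{\log}$.
\end{proposition}

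\begin{proof}
Let $\ze_{a,i}$ be the section of $u_a^*L_i$ on the smooth part of $\Si_a$ given in case (A) by $f_a$, normalized as in (C2), and in case (B) by $u_a^*\xi_i$. It vanishes nowhere. The sets $\V$, $\E$ and $I_v$ refer to $u$. Let $\E'\subset\E$ be the set of nodes that persist in $\Si_a$, and let $I'_v\subset I_v$ be the set of $i$ with $u_a(U_v\cap\Si_a)\subset X_i$.

We pass to subsequences without comment. Thus we may assume that $\E'$ and $I_v'$ are independent of $a$. For large $a$, the degree of $u_a^*L_i$ on a component is a sum of some of the numbers $\deg u_v^*L_i$. By Lemma~\ref{basic_lm}, we may therefore assume that the contact vectors of $f_a$ are independent of $a$. In Steps 1 and 2 we fix $i$ and omit it from the notation where possible.

\smallskip\noindent
\textit{Step 1: convergence away from the nodes.} Cover a neighborhood of $\Si$ in $\cC$ by finitely many patches $W$, each a neck $U_e$ or a family of coordinate disks away from the nodes. Take them so small that $L_i$ has a holomorphic frame $\ell_W$ near $u(\ov W\cap\Si)$. We first construct frames $\ell_{a,W}$ of $u_a^*L_i$ on $W\cap\Si_a$, converging uniformly to $u^*\ell_W$, such that $\ze_a/\ell_{a,W}$ is holomorphic.

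In case (A), take $\ell_{a,W}=u_a^*\ell_W$. In case (B), put $y=\xi_i/\ell_W$. The form $dy/y$ is a holomorphic section of the dual of $\Tl$. Hence
$$
\omega_a=\dbar(y\circ u_a)/(y\circ u_a)
$$
tends to zero uniformly. There are solutions of $\dbar h_a=\omega_a$ that tend to zero uniformly. On a disk, use the Cauchy transform. On a neck, add the Cauchy transform in $z$ of the restriction of $\omega_a$ to $|z|\ge|w|$ and the Cauchy transform in $w$ of its restriction to $|w|>|z|$. The bound is uniform because the metric on these regions is comparable to $|dz|$ and $|dw|$, respectively. Now take $\ell_{a,W}=e^{h_a}u_a^*\ell_W$.

In both cases the transition functions $\ell_{a,W}/\ell_{a,W'}$ are holomorphic and converge uniformly to nowhere vanishing limits. Fix a partition of unity $\chi_W$ and set
$$
\varphi_a=\sum_W\chi_W\log|\ze_a/\ell_{a,W}| .
$$
On $W$, the difference $\varphi_a-\log|\ze_a/\ell_{a,W}|$ is bounded by a constant $K$ independent of $a$. It vanishes near the nodes of $\Si$, and its derivatives are locally uniformly bounded elsewhere. At the nodes of $\Si_a$, the function $\varphi_a$ has logarithmic singularities with bounded coefficients. After increasing $K$, the distributional Laplacian of $\varphi_a$ on the normalization of $\Si_a$ therefore has total variation at most $K$. Green's formula on $\{\varphi_a>r\}$ gives
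\begin{equation}\label{flux_e}
\int_{\{\varphi_a=r\}}|\nabla\varphi_a|\le K\qquad\text{for almost every }r .
\end{equation}

Let $D\subset D'$ be concentric closed coordinate disks of radii $\rho$ and $2\rho$ in a patch, away from the nodes of $\Si$. Suppose
$$
\min_D\varphi_a+2K<r<\max_D\varphi_a-2K .
$$
The function $\log|\ze_a/\ell_{a,W}|$ is harmonic on $D'$. By the maximum principle, $\varphi_a$ takes the value $r$ on every concentric circle between $\partial D$ and $\partial D'$. The level set in $D'$ thus has length at least $\rho$. By Cauchy--Schwarz and \eqref{flux_e},
$$
\rho^2\le K\int_{\{\varphi_a=r\}\cap D'}|\nabla\varphi_a|^{-1}
$$
for almost every such $r$. Integrating in $r$ and using the coarea formula, we find that the oscillation of $\varphi_a$ on $D$ is at most $4K+K\,\mathrm{area}(D')/\rho^2$. This bound is independent of $a$.

The complement of the nodes in $\Si_v$ is connected. By Montel's theorem there are $\hat t_{a,v,i}\in\C^*$ such that $\ze_{a,i}/\hat t_{a,v,i}$ converges locally uniformly there to a nowhere vanishing holomorphic section $\ze_{v,i}$ of $u_v^*L_i$. If $i\notin I_v$, then $\ze_{a,i}=u_a^*\xi_i$ converges to $u_v^*\xi_i\not\equiv0$, so we may take $\hat t_{a,v,i}=1$.

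\smallskip\noindent
\textit{Step 2: the necks.} On $U_e\cap\Si_a=\{zw=\tau_{a,e}\}$, we can write
\begin{equation}\label{neck_e}
\ze_a=b_a\,z^{s}\,G_a\,\ell_{a,U_e}\quad(z\ne0),\qquad
\ze_a=b_a\,\hat\ve_{a,e}^{\,s}\,w^{-s}\,G_a\,\ell_{a,U_e}\quad(w\neq0).
\end{equation}
Here $s\in\Z$, $b_a\in\C^*$, the number $\hat\ve_{a,e}\in\C^*$ is independent of $i$, and
$$
G_a=\exp\big(g_a^+(z)+g_a^-(w)\big),
$$
with $g_a^\pm$ holomorphic on the unit disk and zero at the origin. If $e\notin\E'$, take $\hat\ve_{a,e}=\tau_{a,e}$, let $s$ be the winding number, and use the Laurent expansion of a logarithm. If $e\in\E'$, then $s$ is the contact order, and (C2) for $f_a$ provides $\hat\ve_{a,e}$.

By Step 1, $s=s_{e,i}$ is independent of $a$ for large $a$. Take logarithms and Fourier expansions on circles $|z|=r$ and $|w|=r$. Step 1 then shows that $g_a^\pm$ converge locally uniformly, and that
$$
b_a/\hat t_{a,v,i}\qquad\text{and}\qquad b_a\hat\ve_{a,e}^{\,s}/\hat t_{a,v',i}
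$$
have non-zero limits. Passing to the limit in \eqref{neck_e}, we see that $\ze_{v,i}$ and $\ze_{v',i}$ are meromorphic at the node, of orders $s$ and $-s$. Their leading coefficients are these two limits. If $i\notin I_v\cup I_{v'}$, both sections are holomorphic, so $s=0$. We obtain a decorated graph $\Ga$ with
\begin{equation}\label{ratio_e}
\varrho(\hat\ve_a,\hat t_a)\lra\big(\eta_{\bar e,i}/\eta_{e,i}\big)_{e,i}.
\end{equation}

\smallskip\noindent
\textit{Step 3: the two conditions.} A homomorphism of algebraic tori has closed image and is open onto it. By \eqref{ratio_e}, the sequence $(\hat\ve_a,\hat t_a)$ is therefore the product of a sequence that converges in the torus and a sequence $\nu_a'=(\ve'_a,t'_a)$ in $T_\Ga$. We use $t_a'$ in place of $\hat t_a$, which only rescales the $\ze_{v,i}$. The numbers $c_{a,e}=\hat\ve_{a,e}/\ve'_{a,e}$ converge to some $c_e\in\C^*$, and \eqref{ratio_e} becomes $\eta_{\bar e,i}=c_e^{s_{e,i}}\eta_{e,i}$. This is (C2).

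Let $\nu_a$ be obtained from $\nu'_a$ by setting the coordinates $\ve_e$, $e\in\E'$, and $t_{v,i}$, $i\in I'_v$, equal to zero. In case (B), $\nu_a=\nu'_a$. In case (A), an integral solution of (C1) for $f_a$ gives a one-parameter subgroup of $T_\Ga$ with positive weights on these coordinates and zero weights on the others. So $\nu_a\in\cN_\Ga$ in both cases.

The remaining coordinates of $\nu_a$ tend to zero. For $e\notin\E'$, this follows from $\ve'_{a,e}=\tau_{a,e}/c_{a,e}$. For $i\in I_v-I'_v$, it follows because $\ze_{a,i}=u_a^*\xi_i$ tends to zero on $U_v$, while $\ze_{a,i}/t'_{a,v,i}$ has a non-zero limit. Thus $0\in\cN_\Ga$, and (C1) holds by Lemma~\ref{toric_lm}. Hence $f=(u,\ze)$ is a log map.

\smallskip\noindent
\textit{Step 4: convergence in $S^{\log}$.} Assume (A). With $e$ oriented so that $s_{e,i}\ge0$, set
$$
\phi_{a,i}(\be_{v,i})=\ze_{a,i}/t'_{a,v,i},\qquad
\phi_{a,i}(\be_{e,i})=(b_a/t'_{a,v,i})\,G_a\,\ell_{a,U_e}.
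$$
By \eqref{frames_e}, \eqref{neck_e} and $\varrho(\nu_a')=1$, these formulas define isomorphisms $\cL_i\to u_a^*L_i$ over $(x_a,c_a,\nu_a)\in B_\Ga(S)$. They take $\si_i$ to $u_a^*\xi_i$ on each $U_v$, hence everywhere. By Steps 1 and 2 they converge to isomorphisms over $(x,c,0)$.

The constants $\bigotimes_i\phi_{a,i}^{\mu_i}$ converge in $\C^*$. We make them equal to $1$ by multiplying $\nu'_a$ by a convergent sequence in $T_\Ga$. Then $(x_a,c_a,\nu_a,\phi_a)$ is a convergent sequence in $R_\Ga$. Its terms have the same stable maps and contact vectors as $f_a$, so they represent $f_a$ by Lemma~\ref{fiber_lm}. Its limit represents $f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{moduli_th}, except for part \textnormal{(2)}]
Suppose $f_a\to f$ in $S^{\log}$, where $f$ maps to $\cZ_0$ and has graph $\Ga$. This sequence lifts to a convergent sequence in $R_\Ga$. So the sections of $f_a$, up to constants, converge on each $U_v$ to those of $f$. In particular, the sequence determines its limit, and $S^{\log}$ is Hausdorff. Since the necks can be taken arbitrarily small, this argument and Proposition~\ref{compact_pr} also show that convergence in $S^{\log}$ is log-Gromov convergence.

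There are finitely many points of $S^{\log}$ over $x\in S$. As $\iota$ is unramified, they have disjoint neighborhoods that embed as closed subspaces of one neighborhood of $x$. By Proposition~\ref{compact_pr}, these neighborhoods contain the whole preimage of a smaller neighborhood of $x$. Thus $\iota$ is finite, and $\Ml$ is a Deligne--Mumford stack proper over $\De$.

If $g=0$, the dual graph is a tree. The equations $\sum_es_{e,i}=\deg u_v^*L_i$ at the vertices then determine the contact vectors. So $S^{\log}\to S$ is also injective, and hence is a closed embedding.
\end{proof}

\section{Deformation theory and gluing}\label{gluing_s}

Let $C\to B$ be the curve of an object of $\fB$ over a complex space $B$. Let $\cY$ be the space of triples consisting of a point $p\in C$, a point $x\in\cZ$, and isomorphisms $\phi_i\colon\cL_i|_p\to L_i|_x$ satisfying \eqref{phi_e} at these points. A pair $(u,\phi)$ as in Definition~\ref{stack_dfn} is a section of $\cY\to C$. Thus $\Ml\times_\fB B$ is an open subspace of the space of fiberwise sections of $\cY$.

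\begin{lemma}\label{submersion_lm}
The projection $\cY\to C$ is a submersion. Its vertical tangent bundle is the pull-back of $\Tl$, compatibly with the natural maps of both bundles to $T\cZ$.
\end{lemma}

\begin{proof}
Choose local frames of the $\cL_i$ and of the $L_i$ that are compatible with the trivializations of the weighted tensor products. Then $\si_i$ and $\xi_i$ are functions. Let $T=\{h\in(\C^*)^\cI:\prod h_i^{\mu_i}=1\}$. Locally, $\cY\to C$ is the pull-back by $(\si_i)\colon C\to\C^\cI$ of
$$
\Xi\colon\cZ\times T\lra\C^\cI,\qquad(x,h)\longmapsto(h_i\xi_i(x))_i .
$$
Let $I=\{i:\xi_i(x)=0\}$. If $I\neq\emptyset$, the differentials $d\xi_i$, $i\in I$, are independent, and $\mathrm{Lie}(T)$ projects onto $\C^{\cI-I}$. If $I=\emptyset$, the $T$-orbit of $\Xi(x,h)$ is a level set of the weighted product of the coordinates, and $d\pi\neq0$. In both cases $\Xi$ is a submersion, with fibers of dimension $n$.

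For $\vartheta\in\Tl$, the vector $\big((d\xi_i/\xi_i)(\vartheta)\big)_i$ lies in $\mathrm{Lie}(T)$. Its negative and the image of $\vartheta$ in $T\cZ$ form a vector in $\ker d\Xi$. This defines a fiberwise injective map $\Tl\to\ker d\Xi$ between bundles of rank $n$. It is compatible with changes of frames.
\end{proof}

Infinitesimal extensions of a section of a submersion exist locally and form a torsor under the vertical tangent bundle. Relative to $\fB$, a log map therefore has deformation space $H^0=H^0(\Si,u^*\Tl)$ and obstruction space $H^1=H^1(\Si,u^*\Tl)$. In families, $(Rp_*u^*\Tl)^\vee$ is a perfect obstruction theory for $\Ml\to\fB$, as for ordinary stable maps \cite[Secs.~6, 7]{BF}.

\begin{proof}[Proof of Theorem~\ref{moduli_th}\textnormal{(2)}]
Let $B=B_\Ga(S_0)$ for a versal deformation of the marked domain. Consider the germ $V$ of $\Ml\times_\fB B$ at a point representing $f$ with $\nu=0$. The fiber of $V\to B$ has tangent space $H^0$. So $V$ embeds over $B$ in $W=B\times H^0$, with ideal
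$$
J\subset\fm^2+\fm_B\cO_W,
$$
where $\fm$ and $\fm_B$ are the maximal ideals of the local rings $\cO_W$ and $\cO_B$.

We recall why $J$ has $h^1=\dim H^1$ generators; compare \cite[Sec.~I.2]{Ko}. For large $l$, the Artin--Rees lemma gives $J\cap\fm^l\subset\fm J$. The obstruction to extending the universal section from $\cO_W/(J+\fm^l)$ to $\cO_W/(\fm J+\fm^l)$ thus lies in $H^1\otimes J/\fm J$. Lift it to $\kappa\in H^1\otimes J$. The section then extends over
$$
R=\cO_W/(\fm J+\fm^l+(\kappa)).
$$
The extension gives an $\cO_B$-algebra map $\cO_W\to R$ that kills $J$. It differs from the quotient map by an $\cO_B$-derivation with values in a module annihilated by $\fm$. Such a derivation vanishes on $\fm^2+\fm_B\cO_W$. So the quotient map also kills $J$, and $J=(\kappa)$ by Nakayama's lemma.

We have $W\cong(\cN_\Ga\times\C^{N'},0)$. The map $V\to\Ml$ is smooth of relative dimension $\dim B-\dim\fB$. Lift it to an \'etale chart of $\Ml$. Its fiber through the origin is a manifold of log maps isomorphic to $f$. This fiber lies in $\{0\}\times\C^{N'}$, since $\Ga_\nu\cong\Ga$ only for $\nu=0$. Choose a linear subspace $\C^N\subset\C^{N'}$ complementary to its tangent space. Then $V\cap(\cN_\Ga\times\C^N)$ is \'etale over $\Ml$, and by Riemann--Roch
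$$
\dim\cN_\Ga+N-h^1=\dim\fB+\dim H^0-h^1=d+1 .
$$
The assertions about $\la$ and $\Ga_\nu$ follow from Lemma~\ref{chart_lm}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{actual_cr}]
The stratum is the zero locus of $\kappa$ on $\{0\}\times\C^N$. By hypothesis it has codimension $h^1$, so the components of $\kappa$ restrict to a regular sequence there. Hence $\kappa^{-1}(0)\to\cN_\Ga$ is flat near the origin, and therefore open. The group $T_\Ga$ is dense in $\cN_\Ga$, and the points over it have smooth domains and lie in smooth fibers.
\end{proof}

\section{Smoothing log maps}\label{smoothing_s}

\begin{proof}[Proof of Theorem~\ref{limits_th}\textnormal{(1)}]
A virtual limit has a log lift by Proposition~\ref{compact_pr}. Conversely, let $f$ be a log lift of $u$ with graph $\Ga$. It gives a point $b\in B=B_\Ga(S_0)$ and a holomorphic section $y$ of $\cY$ over $C_b=\Si$. Choose points $b_a\to b$ whose gluing parameters $\nu_a$ lie in $T_\Ga$. The curves $\Si_a=C_{b_a}$ are smooth and $\la_a=\la(\nu_a)\neq0$.

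By Lemma~\ref{submersion_lm}, we can cover $\Si$ by finitely many open sets $W_j\subset C$ over which $\cY$ is, near $y$, the product of $W_j$ and a ball. We may assume that $y$ extends to a holomorphic section $y_j$ over $W_j$, and that each node has a neighborhood meeting only one $W_j$. On compact subsets of the overlaps, the differences between the $y_j|_{\Si_a}$ tend to zero in $C^1$, because they vanish on $\Si$.

Patch these sections one at a time, using fixed cutoff functions and convex combinations in the balls. For large $a$ this gives $C^\infty$ sections $y_a$ of $\cY$ over $\Si_a$. They converge uniformly to $y$, are holomorphic near the nodes of $\Si$, and satisfy $\sup|\dbar y_a|\to0$.

Let $u_a$ be the projection of $y_a$ to $\cZ$. Then $\pi\circ u_a=\la_a$. The form $\dbar y_a$ takes vertical values, and Lemma~\ref{submersion_lm} identifies it with $\dbar u_a$ as a form with values in $u_a^*\Tl$. So $u$ is a virtual limit.
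\end{proof}

For the second part we use degenerations of projective space that go back to Mustafin \cite{Mu}. Let $\mu=\sum\mu_i$, and choose positive integers $r_j$ for $j\in\Z/\mu$, with sum $r+1$. Let $\cP$ be the quotient of
$$
\Big\{(x,y)\in\C^\mu\times\prod_j\C^{r_j}:\ y\neq0,\quad(x_j,y_j)\ne0\ \ \forall j\Big\}
$$
by the free action of $(\C^*)^\mu$ given by
\begin{equation}\label{action_e}
h\cdot(x_j,y_j)=(h_jh_{j-1}^{-1}x_j,\ h_jy_j).
\end{equation}
Put $\pi'=x_1\cdots x_\mu$ and $Y_j=x_{j+1}\cdots x_\mu\,y_j$ for $1\le j\le\mu$. The map $(\pi',[Y])$ presents $\cP$, in toric homogeneous coordinates, as the iterated blowup of $\C\times\P^r$ along the proper transforms of
$$
\{\la=0,\ Y_1=\dots=Y_j=0\},\qquad j=\mu-1,\dots,1 .
$$
Thus $\pi'$ is a projective semistable degeneration of $\P^r$, with components $P_j=\{x_j=0\}$.

Let $\mathcal H_j$ be the line bundle on $\cP$ of which the coordinates of $y_j$ are sections. The bundle $T^{\log}_{\pi'}$ is generated by the $y$-directions and the fields $\sum a_jx_j\partial_{x_j}$ with $\sum a_j=0$, modulo the infinitesimal action \eqref{action_e}. Every such vector $(a_j)$ has the form $(b_j-b_{j-1})$. So the $y$-directions suffice, and we get a surjection
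\begin{equation}\label{euler_e}
\bigoplus_j\mathcal H_j^{\oplus r_j}\lra T^{\log}_{\pi'} .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{limits_th}\textnormal{(2)}]
List the components of $\cZ_0$ as $X_{i_1},\dots,X_{i_\mu}$, with $X_i$ repeated $\mu_i$ times. Let $H$ be a relatively ample line bundle and set
$$
H_j=H^{m+2g}\otimes L_{i_1}\otimes\dots\otimes L_{i_j}.
$$
Our trivialization identifies $H_\mu$ with $H_0$. Shrink $\De$ and choose $m$ so large that all $H_j$ and $H_j\otimes H^{-2g}$ are relatively very ample. Then $H_j$ has degree at least $2g+1$ on every non-constant component of a stable map.

Choose tuples $y_j$ of $r_j$ sections of $H_j$ that embed $\cZ$ in $\De\times\P^{r_j-1}$. Regard $x_j=\xi_{i_j}$ as a section of $H_j\otimes H_{j-1}^{-1}$. Then $(x,y)$ is a closed embedding of $\cZ$ in $\cP|_\De$ over $\De$. It pulls back $\mathcal H_j$ to $H_j$, and $(\cO(P_j),x_j)$ to $(L_{i_j},\xi_{i_j})$.

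By Definition~\ref{log_dfn}, a stable map $u$ to $\cZ_0$ has a log lift for $\cZ$ if and only if it has one for $\cP$. In one direction we repeat the sections, and in the other we keep one index $j$ for each $i$. If $u$ is a limit in $\cP$, Proposition~\ref{compact_pr} therefore gives it a log lift for $\cZ$.

Conversely, suppose $u$ has a log lift. We claim that $H^1(\Si,u^*H_j)=0$. Otherwise, $\omega_\Si\otimes u^*H_j^{-1}$ has a non-zero section. Let $\Si'$ be a connected component of the union of the irreducible components on which it is not identically zero. The section vanishes where $\Si'$ meets the rest of $\Si$. So it gives a section of $\omega_{\Si'}\otimes u^*H_j^{-1}$ with finitely many zeros, and
$$
0\le\deg u^*H_j|_{\Si'}\le2p_a(\Si')-2\le2g-2 .
$$
Thus $\Si'$ is contracted and has positive arithmetic genus, contrary to the hypothesis.

By \eqref{euler_e}, it follows that $H^1(\Si,u^*T^{\log}_{\pi'})=0$. Corollary~\ref{actual_cr}, applied to $\cP$, completes the proof.
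\end{proof}

\section{Virtual classes and the degeneration formula}\label{formula_s}

We replace $\De$ by a relatively compact disk containing the given value of $\la$. The complex $Rp_*u^*\Tl$ has rank $\chi=d-(3g-3+k)$. On small \'etale charts it is represented by complexes of vector bundles $\delta\colon E^0\to E^1$. The quotients $[E^1/E^0]$ form a stack $\fE$ over $\Ml$. A cycle in $\fE$ is a compatible system of $E^0$-invariant analytic cycles in the bundles $E^1$.

Let $\fB'\subset\fB$ be a closed substack of pure dimension. The obstruction theory of Section~\ref{gluing_s} embeds the intrinsic normal cone of $\Ml\times_\fB\fB'\to\fB'$ in $\fE$ \cite[Secs.~3, 4, 7]{BF}. This construction is local and applies to complex spaces; see \cite[App.~A]{Pa2} for an account in that setting. In a presentation $V\subset W=B\times H^0$ as in Section~\ref{gluing_s}, the cone is $[C_{V'/W'}/H^0]$, where the primes denote base change to $\fB'$. Its cycle $\fc(\fB')$ has dimension $\dim\fB'$ and depends linearly on the cycle of $\fB'$ \cite[Lmm.~4.2]{Fu}. We extend $\fc$ linearly to all cycles.

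\medskip
Since $\cZ$ need not be projective, we do not assume that the bundles $E^i$ exist globally. To intersect with the zero section we use a topological vector bundle, in the spirit of \cite{LT,Si}. Let $\mathrm{Ob}$ be the cokernel of $\delta$ on continuous sections. It is the globally defined sheaf $R^1p_*u^*\Tl\otimes_\cO C^0$.

By \cite[Thm.~1.1]{Pa1}, a compact finite-dimensional orbispace carries a complex vector bundle whose fibers are non-zero multiples of the regular representations of the isotropy groups. Near any point, a sum of copies of this bundle maps onto $\mathrm{Ob}$. Using cutoff functions, we obtain a complex vector bundle $\cF$ on $\Ml$ with a surjection $\cF\to\mathrm{Ob}$.

Let $\fz$ be a cycle of dimension $m$ in $\fE$, given locally by $z\subset E^1$. Lift the surjection locally to $\psi\colon\cF\to E^1$. Then
$$
\psi+\delta\colon\cF\oplus E^0\lra E^1
$$
is a surjection of vector bundles, so $z$ pulls back to a Borel--Moore class on its preimage. This preimage is the pull-back of the bundle $E^0$ to $\psi^{-1}(|z|)$. By the Thom isomorphism, we get a Borel--Moore class of degree $2(m+\chi+\mathrm{rk}\,\cF)$ on $\psi^{-1}(|z|)$.

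This class is independent of the choices. Two lifts $\psi$ differ locally by a map to $E^0$, and two local resolutions become isomorphic after adding acyclic complexes. Open subsets of $\psi^{-1}(|z|)$ have no Borel--Moore homology in higher degrees, so classes of this degree form a sheaf. The local classes therefore glue to a class $\fz_\cF$, with rational coefficients and the usual orbifold weights. If $\fz$ lies over a compact set $K$, capping with the Thom class of $\cF$ gives
$$
0^!\fz\in H_{2(m+\chi)}(K,\Q).
$$
Comparing $\cF$ with $\cF\oplus\cF'$ shows that this is independent of $\cF$. For $\la_0\in\De$, we define
\begin{equation}\label{vfc_e}
[\Ml_{g,k}(\cZ_{\la_0},A)]^{\vfc}=0^!\,\fc\big(\dv(\la-\la_0)\big).
\end{equation}
If $\la_0\neq0$, this divisor is $\fM\times\{\la_0\}$ and the obstruction theory is the usual one for $\Mb_{g,k}(\cZ_{\la_0},A)$. If in addition $\cZ_{\la_0}$ is projective, we can take $\cF=E^1$ for a global resolution, and \eqref{vfc_e} is the class of \cite{BF}.

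\begin{lemma}\label{div_lm}
Let $\theta$ be a non-zero meromorphic function on an irreducible cycle in $\fE$. If the locus where $\theta$ is real and negative lies over a compact set $K$, then $0^!\dv\theta=0$ in $H_*(K,\Q)$.
\end{lemma}

\begin{proof}
We may assume that $\theta$ is not constant. The closure of the preimage of the negative real axis is a Borel--Moore chain of real codimension one, with boundary $\pm\dv\theta$. It is $E^0$-invariant and is given by a class of top degree on its support, away from the zeros and poles. The construction of $\fz_\cF$ applies to this class and commutes with the boundary map. So $(\dv\theta)_\cF$ vanishes in the Borel--Moore homology of $\cF|_K$.
\end{proof}

Write $\fc(\fB)=\sum p_j\fc_j$, with $\fc_j$ irreducible. We call $\fc_j$ \textbf{horizontal} if $\la$ is not constant on it. The next lemma is Vistoli's rational equivalence \cite{Vi} for a principal divisor, in the canonical form of Kresch \cite{Kr}. We include the argument to show that it works for complex spaces.

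\begin{lemma}\label{vistoli_lm}
Let $h=\la-\la_0$. There are non-zero meromorphic functions $\theta_j$ on the components $\fc_j$ lying over $\la_0$ such that
$$
\fc(\dv h)=\sum_{\fc_j\ \textnormal{horizontal}}p_j\dv(h|_{\fc_j})+\sum_{h|_{\fc_j}=0}\dv\theta_j .
$$
\end{lemma}

\begin{proof}
For a presentation $V\subset W$, let $\cW$ be the deformation to the normal cone, with parameter $a$. Thus $\{a\neq0\}=W\times\C^*$ is dense in $\cW$ and $\{a=0\}=C_{V/W}$. For each prime divisor $D$ in the normalization of $\cW$, set
$$
\theta_D=\big(h^{\ord_Da}\big/a^{\ord_Dh}\big)\big|_D .
$$
Up to sign, this is the tame symbol. We have
\begin{equation}\label{tame_e}
\sum_D\dv\theta_D=0,
\end{equation}
by the reciprocity law for two-dimensional Noetherian local domains \cite[Tag~0EAX]{St}, applied to the localizations of the analytic local rings at primes of height two.

Push \eqref{tame_e} forward to $\cW$. If $Y$ is a prime divisor in $W$, the closure of $Y\times\C^*$ is the deformation of $Y$ to the normal cone of $V\cap Y$. Hence the divisors $D$ not contained in $\{a=0\}$ contribute $-\fc(\dv h)$. Those over $\fc_j$ contribute $\dv\theta_j$, where $\theta_j$ is the product of the norms of the $\theta_D$. If $h$ does not vanish identically on $\fc_j$, then $\theta_j=h^{p_j}$. This proves the formula in the given presentation.

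Two presentations are dominated by $V\times_{\Ml}V'\subset W\times_\fB W'$. The induced maps of deformation spaces are smooth, and on normal cones they give the transition groupoid of the intrinsic normal cone. Normalization, orders and norms commute with smooth pull-back. So the functions $\theta_j$ descend to the components $\fc_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{formula_th}]
By Lemmas~\ref{div_lm} and~\ref{vistoli_lm}, for every $\la_0\in\De$,
\begin{equation}\label{horizontal_e}
[\Ml_{g,k}(\cZ_{\la_0},A)]^{\vfc}=\sum_{\fc_j\ \text{horizontal}}p_j\;0^!\dv\big((\la-\la_0)|_{\fc_j}\big).
\end{equation}
The horizontal components lie over the closure of $\{\la\neq0\}$ in $\Ml$. This proves the last assertion of the theorem. For $\la_0\ne0$, the function $\la/(\la-\la_0)$ is real and negative only over the segment $[0,\la_0]$. Applying Lemma~\ref{div_lm} to it and using \eqref{horizontal_e} gives the first equality in \eqref{formula_e}.

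For the second, we compute $\dv\la$ in a chart of $\fB$ modeled on $\cN_{\Ga'}$. By Lemma~\ref{toric_lm}, the codimension one orbits in $\{\la=0\}$ are the $O_F$ for which $\Ga=\Ga'_F$ is main. A transversal slice to $O_F$ is the reduced curve $\cN_\Ga=T_\Ga\cup\{0\}$. On this curve $\la$ is finite, vanishes only at $0$, and has general fibers of cardinality $|T^\bullet_\Ga|$. Its order at $0$ is therefore $m(\Ga)$, and
\begin{equation}\label{divla_e}
\dv\la=\sum_{F:\ \Ga'_F\ \text{main}}m(\Ga'_F)\,[\ov{O}_F].
\end{equation}

For a main graph $\Ga$, form the disjoint union of the preimages of $\ov O_F$ in the chart, over all contractions $\Ga'_F\cong\Ga$. The ideal of $\ov O_F$ is generated by the complement of the face $F$. It is thus defined in terms of the log structure, and these unions glue to a finite unramified morphism $\fB_\Ga\to\fB$. Each face with $\Ga'_F\cong\Ga$ occurs $|\Aut\Ga|$ times. So \eqref{divla_e} becomes
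\begin{equation}\label{divB_e}
\dv\la=\sum_{\text{main }\Ga}\frac{m(\Ga)}{|\Aut\Ga|}\,[\fB_\Ga],
\end{equation}
where the graphs do not yet carry homology classes.

Over $\Ml\times_\fB\fB_\Ga$ the nodes of $\Ga$ persist, so the homology classes of the subcurves indexed by its vertices are locally constant. Each labeling by homology classes gives an open and closed substack $\Ml_\Ga$, which is compact. We define its VFC by applying $0^!$ to its intrinsic normal cone over $\fB_\Ga$, using the pull-back of $\cF$.

Now apply $0^!\fc$ to \eqref{divB_e}. The automorphism group of an unlabeled graph permutes its labelings, and the stabilizers are the automorphism groups of the labeled graphs. Grouping the labelings into orbits gives the second equality in \eqref{formula_e}. Only finitely many terms are non-zero, since $\Ml_{g,k}(\cZ_0,A)$ is compact.
\end{proof}

\section{Genus one curves in a pencil of conics}\label{examples_s}

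Consider the semistable degeneration
$$
\mathcal S=\{x_1x_2=\la x_0^2\}\subset\De\times\P^2 .
$$
Its central fiber consists of two lines $X_1$ and $X_2$ meeting at a point $p$. Contact vectors have the form $l(-1,1)$. We normalize sections by $\ze_{v,1}\ze_{v,2}=1$. Then (C2) at a node is a single equation $c^l=\text{const}$, which can be solved whenever $l\neq0$.

\begin{example}\label{coarse_ex}
Let $\Si$ consist of four spheres. For $i=1,2$, map $\Si_i$ to $X_i$ with degree $3$, totally ramified over $p$. Contract $\Si_3$ and $\Si_4$ to $p$, and join them to each other at $0$ and at $\infty$. Attach $1\in\Si_3$ to $\Si_1$ and $1\in\Si_4$ to $\Si_2$, at the points over $p$. Mark a point $x\in\Si_3$ near $-1$. This is a genus one stable map.

Orient the edges from $\Si_1$ toward $\Si_2$. In a log lift the two outer edges have $l=3$, and the two inner edges satisfy $l_0+l_\infty=3$. Condition (C1) holds exactly when $(l_0,l_\infty)$ is $(1,2)$ or $(2,1)$, and then (C2) holds too. Let $f_x$ be the lift with $(l_0,l_\infty)=(1,2)$.

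The involution $z\mapsto1/z$ of $\Si_3$ and $\Si_4$ shows that $\iota(f_x)=\iota(f_{1/x})$. An isomorphism of log maps $f_x\cong f_{1/x}$ would fix the three nodes on $\Si_3$, so there is none when $x\neq-1$. Both $f_x$ and $f_{1/x}$ tend to $f_{-1}$ as $x\to-1$. Hence, on equivalence classes, $\iota$ is not injective on any neighborhood of $f_{-1}$. In an orbifold chart of $\Mb$ there are two embedded branches, which the involution exchanges.

This example also shows why $\cN_\Ga$ has to be defined as a closure. On $\cN_\Ga$ we have $\ve_0=\ve_\infty^2$. The binomial equations of \cite[(5.4)]{FT1} have additional solutions, in which $\ve_0$ and $\ve_\infty$ are arbitrary and all the other coordinates vanish.
\end{example}

\begin{example}\label{ghost_ex}
Let $\cZ=\mathcal S\times\P^2$, and fix distinct lines $\ell_1,\ell_2$ through a point $o\in\P^2$. Let $E$ be an elliptic curve with points $q_1,q_2$ whose difference has order two. Attach a sphere $\Si_i$ to $E$ at $q_i$ and contract $E$ to $(p,o)$. Map $\Si_i$ to $X_i\times\ell_i$ by a double cover ramified at the node in the first factor and an isomorphism in the second.

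The resulting stable map $u$ has a log lift with $l=2$ at both nodes. The section $\ze_{E,2}$ is a function with divisor $2q_2-2q_1$. So $u$ is a virtual limit, by Theorem~\ref{limits_th}(1).

Suppose $u$ were a limit of maps from smooth curves in some projective degeneration containing $\cZ$. Composing with a relative projective embedding would make it such a limit in a projective space. If a smoothable genus one stable map to projective space contracts an elliptic curve and is non-constant on all adjacent components, then the derivatives of those components at the attaching points are linearly dependent; see \cite[Lmm.~5.9]{Va} and \cite[Thm.~1.2]{Zi}. Here they are independent, since $\ell_1\neq\ell_2$. Thus the hypothesis on contracted subcurves cannot be removed from Theorem~\ref{limits_th}(2), for any choice of $\cP$.
\end{example}

\end{document}
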